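\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{mathrsfs}
\usepackage{theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rn}{\mathbb{R}^d}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Proof}{\textbf{Proof:} \ }
\newcommand{\qed}{\hspace*{\fill} $\Box $}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\title{{\sc Surjectivity of Euler operators on real analytic functions}}
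\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\footnotetext{{\em Key words and phrases:} Euler differential operators, real analytic functions, global solvability, closed range, half-plane property, integer points on hypersurfaces.}

\begin{abstract}
We determine, in every dimension and for every order, the Euler operators $P(\theta)$, $\theta_j=x_j\partial/\partial x_j$, which are surjective on the real analytic functions on $\R^d$ and, more generally, those which have closed range. The criterion is a half-plane condition on the large zeros of $P$ in which some of the variables are confined to the non-negative integers. When it holds there is a continuous linear solution operator. It depends on the lower order terms of $P$, and it cannot be replaced by a semialgebraic condition.
\end{abstract}

An Euler operator on $\Rn$ is a polynomial $P(\theta)$ in the vector fields $\theta_j=x_j\,\partial/\partial x_j$. This paper is concerned with the equation $P(\theta)u=f$ in the space $\cA(\Rn)$ of real analytic functions. In several larger spaces all non-trivial Euler operators behave alike. Vogt proved that they are surjective on the temperate distributions \cite{V1} and on the distributions of finite order \cite{V2}. By Doma\'nski and Langenbruch \cite{DL1} their range in $C^\infty(\Rn)$ is restricted only by the natural conditions on the coordinate hyperplanes. For real analytic $f$ the natural condition is that the Taylor coefficient of index $\alpha$ vanishes whenever $P(\alpha)=0$, and now it is not always sufficient. This case was investigated by Doma\'nski and Langenbruch in \cite{DL2}, see also the survey \cite{BL}. They obtained necessary conditions and sufficient conditions related to the half-plane property of the principal part, that is, the absence of zeros with $\re z_j>0$ for all $j$, and they decided special classes of operators. To our knowledge no characterization for general $P$ has been found, and so there has been no counterpart of H\"ormander's theorem \cite{H2} on operators with constant coefficients.

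We give such a characterization. \emph{$P(\theta)$ is surjective on $\cA(\Rn)$ if and only if $P$ has no zero in $\N_0^d$ and, for every $\ve>0$, the zeros of $P$ in
$$\{z\in\C^d\,:\,\text{for each $j$, }z_j\in\N_0\text{ or }\re z_j\ge\ve|z|\}$$
form a bounded set.} We also treat polynomials with zeros in $\N_0^d$. A slight modification of the second condition characterizes the operators with closed range, and for these every right hand side which satisfies the natural condition has a solution depending linearly and continuously on it (Theorem \ref{main}). No separate small divisor condition is needed. As consequences we obtain a criterion for surjectivity on an arbitrary domain containing the origin and, for $d=2$, a criterion in terms of Puiseux expansions. For $d\ge3$ the integers cannot be removed from the condition.

For the sufficiency we construct an analytic functional with moments $1/P(\alpha)$. The idea of interpolating moments is that of \cite{DL2}, and the summation kernel is Lindel\"of's \cite{L}. Since $1/P$ need not be holomorphic on any product of half-planes, we use a telescoping series of finite contours instead of one product contour. For the necessity we test an a priori estimate on approximate solutions, as is usual. The difficulty is the kernel of $P(\theta)$, which is governed by the integer points of the hypersurface $P=0$. We overcome it by a congruence, a reflection and Pila's uniform bound \cite{P} for the number of such points.

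\section{Preliminaries}

Throughout, $P\neq0$ is a polynomial on $\C^d$ of degree $m$ with principal part $P_m$. We put $|z|=\max_j|z_j|$, $xy=(x_1y_1,\dots,x_dy_d)$, $\one=(1,\dots,1)$ and $\HH=\{z\in\C:\re z>0\}$. Complex powers are taken with the principal branch. The Taylor coefficients at $0$ of a function $f$ are denoted by $f_\alpha$, so that $(P(\theta)f)_\alpha=P(\alpha)f_\alpha$. Following \cite{DL2} we set $I(P)=\{\alpha\in\N_0^d:P(\alpha)\ne0\}$. If $\Omega\subset\Rn$ is open and $0\in\Omega$, then $P(\theta)$ maps $\cA(\Omega)$ into the closed subspace
$$\cA_{I(P)}(\Omega)=\{f\in\cA(\Omega)\,:\,f_\alpha=0\text{ for }\alpha\notin I(P)\}.$$
We call a non-empty open set $\Omega$ \emph{solid} if $xy\in\Omega$ for all $x\in\Omega$, $y\in[0,1]^d$. Examples are $\Rn$ and the open $\ell_p$-balls about $0$.

$\cA(\Omega)$ carries the projective topology with respect to the spaces $H(K)$ of holomorphic germs on the compact sets $K\subset\Omega$. By Martineau's theorem \cite{M} this is also the inductive topology with respect to the Fr\'echet spaces $H(U)$, where $U$ runs through the complex neighbourhoods of $\Omega$. Hence $\cA(\Omega)$ is webbed and ultrabornological, and in particular barrelled. The polynomials are dense in $\cA(\Rn)$. An analytic functional carried by a compact set $K\subset\Rn$ is an element of $H(K)'$. It is determined by its values on polynomials and has a smallest real carrier, its support. For these notions see \cite[Section 9.1]{H1} and \cite{MV}.

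For $R\ge1$ and $\delta>0$ we use in $\C^s$ the notation
$$K(R,\delta)=\{x:|\re x_j|\le R+\delta,\ |\im x_j|\le\delta\text{ for all }j\},\qquad \|g\|_{R,\delta}=\sup_{K(R,\delta)}|g|,$$
and $\|g\|_\delta=\|g\|_{1,\delta}$. Estimates in these norms refer to functions which are holomorphic near the set in question.

\begin{lemma}\label{bs} Let $(\Lambda_n)$ be a pointwise bounded sequence in $\cA(\R^s)'$. Then there is $R\ge1$ such that for every $\delta>0$ there is $C_\delta$ with $|\Lambda_n(g)|\le C_\delta\|g\|_{R,\delta}$ for all $n$ and all $g\in\cA(\R^s)$ holomorphic near $K(R,\delta)$.
\end{lemma}

\Proof By the Banach--Steinhaus theorem $\sup_n|\Lambda_n|$ is a continuous semi-norm. So it is dominated by a continuous semi-norm of some $H([-R,R]^s)$. The bounded holomorphic functions on the interior of $K(R,\delta)$ are continuously imbedded in this space. \qed

\medskip
For $J\subset\{1,\dots,d\}$ and $\ve>0$ we set
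$$\Gamma_J(\ve)=\{z\in\C^d\,:\,\re z_j\ge\ve|z|\text{ for }j\in J,\ \ z_j\in\N_0\text{ for }j\notin J\}.$$
By $P_{J,z}$ we denote the polynomial in the variables with index in $J$ which arises from $P$ when the other variables are given the values $z_j$, $j\notin J$.

\begin{definition}\label{def} $P$ has the \emph{lattice half-plane property} {\rm(H)} if for all $J$ and all $\ve>0$ the set
$$N_J(\ve)=\{z\in\Gamma_J(\ve)\,:\,P(z)=0,\ P_{J,z}\not\equiv0\}$$
is bounded.
\end{definition}

If $I(P)=\N_0^d$ the requirement $P_{J,z}\not\equiv0$ is automatic, and (H) is the boundedness condition of the introduction.

\begin{lemma}\label{seq} $P$ fails to have {\rm(H)} if and only if, after renumbering the variables, there are $1\le s\le d$ and sequences $B_n\to\infty$, $k_n\in\N_0^{d-s}$, $z^n\in\C^s$ such that, with $p_n=P(\cdot,k_n)$,
\begin{equation}\label{bad}
|k_n|=o(B_n),\qquad p_n\not\equiv0,\qquad p_n(z^n)=0,\qquad z^n/B_n\to\zeta\in\HH^s.
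\end{equation}
In this case $P_m(\zeta,0)=0$.
\end{lemma}

\Proof If (\ref{bad}) holds, then $(z^n,k_n)\in N_{\{1,\dots,s\}}(\ve)$ for small $\ve$ and large $n$, and $P_m(\zeta,0)=\lim B_n^{-m}P(z^n,k_n)=0$. Conversely, let $\xi^n\in N_J(\ve)$ and $B_n=|\xi^n|\to\infty$. We may assume $\xi^n/B_n\to\xi$. Then $\xi_j\in\HH$ for $j\in J$ and $\xi_j\ge0$ for $j\notin J$. We add to $J$ all $j$ with $\xi_j>0$. This preserves $P_{J,\xi^n}\not\equiv0$ and gives (\ref{bad}). \qed

\section{Analytic functionals with moments $1/P(\alpha)$}

In this section we set $F(z)=1/P(z)$ if $P(z)\ne0$ and $F(z)=0$ otherwise. We first show that (H) excludes small divisors.

\begin{lemma}\label{low} Let $P$ have {\rm(H)}. Then $F$ is bounded on $\N_0^d$, and for every $0<\ve\le1$ there is $r(\ve)$ such that $F$ is bounded on $\{z\in\Gamma_J(\ve):|z|\ge r(\ve)\}$ for all $J$.
\end{lemma}

\Proof We choose $r(\ve)>m$ so that $|z|<r(\ve)/2$ on all sets $N_J(\ve/3)$. Let $z\in\Gamma_J(\ve)$, $|z|\ge r(\ve)$, $P(z)\ne0$, and put $p=P_{J,z}$, $z_J=(z_j)_{j\in J}$. If $z_J$ is changed by at most $\ve|z|/2$, the new point belongs to $\Gamma_J(\ve/3)$ and has norm at least $r(\ve)/2$. So it is not a zero of $P$.

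Since $p\not\equiv0$ there is $\beta\in\{0,\dots,m\}^J$ with $p(\beta)\ne0$. We have $|\beta-z_J|\le2|z|$, hence the polynomial $t\mapsto p(z_J+t(\beta-z_J))$ has no zero with $|t|\le\ve/4$. Factoring it we get $|p(\beta)|\le(1+4/\ve)^m|p(z_J)|$. The point $\alpha\in\N_0^d$ obtained from $z$ by replacing $z_J$ with $\beta$ therefore satisfies
\begin{equation}\label{step}|F(z)|\le(1+4/\ve)^m|F(\alpha)|.\end{equation}
It remains to bound $F$ on $\N_0^d$. If $z\in I(P)$, $|z|\ge r(1)$ and $z_j$ is a largest coordinate, then $z\in\Gamma_{\{j\}}(1)$, and (\ref{step}) replaces $z_j>m$ by a number $\le m$. After at most $d$ such steps we reach the finite set $\{\alpha\in\N_0^d:|\alpha|<r(1)\}$. \qed

\begin{proposition}\label{cont} If $P$ has {\rm(H)}, then $G(w)=\sum_{\alpha\in\N_0^d}F(\alpha)w^\alpha$, $|w|<1$, extends holomorphically to $(\C\setminus[1,\infty))^d$.
\end{proposition}

\Proof $\C\setminus[1,\infty)$ is the union of the open unit disc and $\C\setminus[0,\infty)$. The $2^d$ products of these two sets contain $w^0=-\one/2$ and have connected intersections. So it suffices to continue the germ of $G$ at $w^0$ to each product. We exhaust the two sets by
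$$W'=\{w:|w|<e^{-a}\},\qquad W''=\{w\ne0:|w|<e^{1/a},\ |\arg(-w)|<\pi-a\},$$
where $0<a<1/2$, and we fix $a$ and $W=W_1\times\dots\times W_d$ with $W_j\in\{W',W''\}$.

Put $\tau=a^2/(4d)$ and $r_n=\lfloor\tau2^n\rfloor+1/2$, and consider only large $n$. Let $\Theta_n$ be the closed trapezoid with vertices $r_n\pm i2^n$, $r_{n+1}\pm i2^{n+1}$. For each variable we define measures $\mu_n^w$ and $\nu_n^w$ on $\C$, $w\in W_j$. If $W_j=W'$ we set
$$\mu_n^w(\vp)=\sum_{0\le l\le2^n}w^l\vp(l),\qquad\nu_n^w=\mu_{n+1}^w-\mu_n^w.$$
If $W_j=W''$ we set
$$\mu_n^w(\vp)=\sum_{0\le l<r_n}w^l\vp(l)+\int_{r_n+i2^n}^{r_n-i2^n}k(w,z)\vp(z)\,dz,\qquad k(w,z)=\frac{(-w)^z}{2i\sin\pi z},$$
and we let $\nu_n^w(\vp)$ be the integral of $k(w,z)\vp(z)$ over the two slanted sides of the positively oriented boundary of $\Theta_n$. The residue of $k(w,\cdot)$ at $l$ is $w^l/(2\pi i)$. So in both cases
\begin{equation}\label{tel}\mu_{n+1}^w(\vp)-\mu_n^w(\vp)=\nu_n^w(\vp)\quad\text{if $\vp$ is holomorphic near }\Theta_n.\end{equation}
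On $\partial\Theta_n$ we have $|\sin\pi z|\ge c\,e^{\pi|\im z|}$, hence $|k(w,z)|\le C|w|^{\re z}e^{-a|\im z|}$. In both cases the total variations therefore satisfy, uniformly in $w$,
\begin{equation}\label{var}\|\mu_n^w\|\le Ce^{r_n/a},\qquad\|\nu_n^w\|\le C2^ne^{r_{n+1}/a-a2^n}.\end{equation}

The measures $\mu_n^w,\mu_{n+1}^w,\nu_n^w$ are supported in $X_n=\{0,\dots,2^{n+1}\}\cup\Theta_n$. Let $z\in X_n^d$ and $J=\{j:z_j\in\Theta_n\}$. Since $|z|\le2^{n+2}$ and $r_n\ge\tau2^{n-1}$, we have $z\in\Gamma_J(\tau/8)$, and $|z|\ge r_n$ unless $J=\emptyset$. By Lemma \ref{low}, $|F|\le C$ on $X_n^d$ with $C$ independent of $n$. Moreover, by (H), $P(z)=0$ implies $P_{J,z}\equiv0$. So, if all variables except $z_j$ are fixed in $X_n$, the polynomial $z_j\mapsto P(z)$ either vanishes identically or has no zero in $\Theta_n$. In both cases $z_j\mapsto F(z)$ is holomorphic near $\Theta_n$.

The functions $G_n(w)=(\mu_n^{w_1}\otimes\dots\otimes\mu_n^{w_d})(F)$ are holomorphic on $W$. By Fubini's theorem and (\ref{tel}),
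$$G_{n+1}(w)-G_n(w)=\sum_{j=1}^d\big(\mu_{n+1}^{w_1}\otimes\dots\otimes\mu_{n+1}^{w_{j-1}}\otimes\nu_n^{w_j}\otimes\mu_n^{w_{j+1}}\otimes\dots\otimes\mu_n^{w_d}\big)(F).$$
By (\ref{var}) the modulus of this is at most $C2^n\exp(dr_{n+1}/a-a2^n)\le C'2^n\exp(-a2^{n-1})$. Hence $G_n$ converges uniformly on $W$. For $w$ near $w^0$ the integral parts of the $\mu_n^{w_j}$ have total variation $O(|w_j|^{r_n})\to0$, while the discrete parts have bounded total variation. So there the limit is $G$. \qed

\medskip
An analytic functional acts on real analytic functions by multiplicative convolution. These are the Hadamard operators of \cite{DLV}.

\begin{lemma}\label{had} Let $E$ be an analytic functional carried by a compact set $S\subset\Rn$ with $E(y^\alpha)=F(\alpha)$ for all $\alpha\in\N_0^d$. Let $\Omega\ni0$ be open and connected with $\Omega S\subset\Omega$. Then $M_Ef(x)=E_y(f(xy))$ defines a continuous operator on $\cA(\Omega)$, and on $\cA_{I(P)}(\Omega)$ it is inverse to $P(\theta)$.
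\end{lemma}

\Proof Let $U$ be a complex neighbourhood of $\Omega$ and $K\subset\Omega$ compact. Since $KS$ is a compact subset of $\Omega$, there are complex neighbourhoods $U_1$ of $K$ and $U_2$ of $S$ such that $U_1U_2$ is relatively compact in $U$. So $M_E:H(U)\to H(U_1)$ is continuous, which gives the first assertion. Inserting the Taylor series of $f$ for small $x$ we get $(M_Ef)_\alpha=F(\alpha)f_\alpha$. The second assertion follows by the identity theorem. \qed

\medskip
We arrive at our first main result.

\begin{theorem}\label{suff} If $P$ has {\rm(H)}, there is a unique analytic functional $E_P$ carried by $[0,1]^d$ with $E_P(y^\alpha)=F(\alpha)$ for all $\alpha\in\N_0^d$. For every solid $\Omega$ the operator $P(\theta)$ is a topological automorphism of $\cA_{I(P)}(\Omega)$.
\end{theorem}

\Proof By Proposition \ref{cont} the function $G(1/y_1,\dots,1/y_d)$ is holomorphic on $(\C\setminus[0,1])^d$. For $\vp\in H([0,1]^d)$ and the boundary $\gamma$ of a sufficiently small rectangle around $[0,1]$ we set
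$$E_P(\vp)=(2\pi i)^{-d}\int_{\gamma^d}\vp(y)\,G(1/y_1,\dots,1/y_d)\,\frac{dy_1\cdots dy_d}{y_1\cdots y_d}.$$
For $\vp(y)=y^\alpha$ we may replace $\gamma$ by a large circle and obtain $F(\alpha)$. Solid sets are star-shaped about $0$, so Lemma \ref{had} applies. \qed

\section{Functionals which annihilate the kernel}

In this section we assume that $P$ does not have (H) and fix sequences as in (\ref{bad}). We shall construct linear forms which vanish on the analytic zero solutions of $p_n(\theta)$, but not on functions which are close to $x^\lambda$ near $\one$ and close to $0$ near the other points of $\{-1,1\}^s$. Here $\lambda$ is a suitable zero of $p_n$. We write $z=(z_1,z')$ with $z'\in\C^{s-1}$. For $s=1$ a polydisc in $\C^{s-1}$ is a point.

\begin{lemma}\label{branch} After passing to a subsequence and renumbering the first $s$ variables, there are a compact set $L\subset\HH^s$ and a closed polydisc $\Delta\subset\C^{s-1}$ such that for every $n$ and every $z'\in B_n\Delta$ the polynomial $p_n$ has a zero $(z_1,z')\in B_nL$.
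\end{lemma}

\Proof Let $\tilde p_n$ be $p_n(B_n\,\cdot)$ divided by a coefficient of maximal modulus. A subsequence converges to a polynomial $p\not\equiv0$, and $p(\zeta)=0$. Near $\zeta$ there is a zero $\xi\in\HH^s$ of $p$ at which the square-free part of $p$ has a non-zero partial derivative, say the first one. Then $\xi_1$ is an isolated zero of $p(\cdot,\xi')$. Take a small circle about $\xi_1$ on which $p(\cdot,\xi')\ne0$. By Rouch\'e's theorem $\tilde p_n(\cdot,z')$ has a zero inside this circle for all large $n$ and all $z'$ in a small polydisc about $\xi'$. \qed

\medskip
We use the following theorem of Pila \cite[Theorem A]{P}, in the form stated in \cite[Section 1]{BHS}. \emph{Let $s\ge2$ and $\ve>0$. An irreducible polynomial of degree $e$ in $\overline{\Q}[z_1,\dots,z_s]$ has at most $C(e,s,\ve)N^{s-2+1/e+\ve}$ zeros $\alpha\in\Z^s$ with $|\alpha|\le N$, for all $N\ge1$.} It is essential for us that the constant does not depend on the coefficients.

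\begin{lemma}\label{arith} Let $p\not\equiv0$ be a complex polynomial in $s$ variables of degree at most $m$.
\begin{enumerate}
\item[{\rm(1)}] If $\ell>m$ is a prime, there is $\beta\in\{0,\dots,\ell-1\}^s$ such that $p$ has no zero in $\beta+\ell\Z^s$.
\item[{\rm(2)}] For $N\in\N$ the zeros of $p$ in $\{0,\dots,N\}^s$ lie in the union of a set $Y$ of at most $C_0N^{s-5/4}$ points and at most $m$ hyperplanes $h_i(z):=b_i\cdot z-c_i=0$. Here $b_i\in\Z^s$ has coprime entries, $c_i\in\Z$, $|b_i|,|c_i|\le C_0N^s$, and $C_0$ depends only on $m$ and $s$. For $s=1$ we may take $Y=\emptyset$.
\end{enumerate}
\end{lemma}

\Proof We expand the coefficients of $p$ in a basis of the $\Q$-vector space which they span. This represents $p$ as a linear combination of rational polynomials, each of which vanishes at the integer zeros of $p$. So we may assume that $p$ has coprime integer coefficients.

(1) Modulo $\ell$ the polynomial is non-zero and has degree less than $\ell$. So it does not vanish at all points of $(\Z/\ell\Z)^s$.

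(2) This is clear for $s=1$. For $s\ge2$ we factor $p$ over $\overline\Q$. By Pila's theorem with $\ve=1/4$, the zeros of the factors of degree at least $2$ can be put into $Y$. Consider a linear factor. If its zeros in $\{0,\dots,N\}^s$ lie in an affine subspace of dimension at most $s-2$, there are at most $(N+1)^{s-2}$ of them and we put them into $Y$. Otherwise $s$ of them span the hyperplane, and Cramer's rule gives an equation of the stated form. \qed

\begin{lemma}\label{sum} There are linear forms $S_N(f)=\sum_{\alpha\in\{0,\dots,N\}^s}s_{N,\alpha}f_\alpha$ such that for every $\eta>0$ and all $N\ge N(\eta)$
$$|S_N(f)-f(\one)|\le e^{-N/\log N}\|f\|_\eta\quad\text{for all }f.$$
\end{lemma}

\Proof We first fix $\eta$ and let $\Pi\subset\C$ be the rectangle with $\Pi^s=K(1,\eta)$. The compact set $X=\{0\}\cup\{1/y:y\notin\mathrm{int}\,\Pi\}$ has connected complement and does not contain $1$. By Runge's theorem there is a polynomial $v$ with $v(1)=1$ and $|v|\le1/2$ on $X$. Using $(1-v(w)^j)/(1-w)$ we find polynomials $\pi_N$ of degree at most $N$ with $|\pi_N(w)-1/(1-w)|\le Ce^{-cN}$ on $X$, where $c>0$. In Cauchy's formula
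$$f(\one)=(2\pi i)^{-s}\int_{(\partial\Pi)^s}f(y)\prod_{j=1}^s\frac1{1-1/y_j}\,\frac{dy_j}{y_j}$$
we replace $1/(1-1/y_j)$ by $\pi_N(1/y_j)$. This gives forms $S_{N,\eta}$ of the required type with error $O(e^{-cN})\|f\|_\eta$. Now choose $N_1<N_2<\dots$ so that the error of $S_{N,1/i}$ is at most $e^{-N/\log N}\|f\|_{1/i}$ for $N\ge N_i$, and put $S_N=S_{N,1/i}$ for $N_i\le N<N_{i+1}$. \qed

\medskip
The following proposition is the basis for the proof of necessity. We keep the subsequence and the set $L$ of Lemma \ref{branch}.

\begin{proposition}\label{key} For large $n$ there are a zero $\lambda^n\in B_nL$ of $p_n$ and a finite linear combination $T_n$ of the forms $f\mapsto f_\alpha$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $T_n(x^\alpha)=0$ if $\alpha\in\N_0^s$ and $p_n(\alpha)=0$.
\item[{\rm(b)}] For every $\eta>0$ and all $n\ge n(\eta)$ we have $|T_n(f)|\le e^{B_n}\|f\|_\eta$ for all $f$.
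\item[{\rm(c)}] Let $0<\eta<1$ and let $v_n$ be functions with $\|v_n\|_\eta\le e^{O(B_n)}$. Assume that $|v_n(x)-x^{\lambda^n}|\le e^{-B_n}$ for $|x-\one|\le\eta$, and that $|v_n(x)|\le e^{-B_n}$ for $|x-\sigma|\le\eta$, $\sigma\in\{-1,1\}^s\setminus\{\one\}$. Then $|T_n(v_n)|\ge e^{-B_n}$ for large $n$.
\end{enumerate}
\end{proposition}

\Proof We omit the index $n$; constants do not depend on it. We set
$$\kappa=1/(4s),\qquad N=\lceil B^{1+\kappa}\rceil,\qquad D=\lceil B^{1-\kappa^2}\rceil$$
and take $Y$ and $h_1,\dots,h_r$ for $p=p_n$ from Lemma \ref{arith}. We may assume that the hyperplanes are distinct and, adding $z_1=0$ if necessary, that $r\ge1$.

\emph{Choice of $\lambda$.} For $i\ne j$ let $h_{ij}=b_{j,1}h_i-b_{i,1}h_j$ if the first entries $b_{i,1},b_{j,1}$ are not both zero, and $h_{ij}=h_i$ otherwise. This is a non-zero affine function of $z'$ with integer coefficients, and
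\begin{equation}\label{hij}|h_{ij}(z')|\le2C_0N^s\max(|h_i(z)|,|h_j(z)|).\end{equation}
Either $h_{ij}$ is constant and $|h_{ij}|\ge1$, or $|h_{ij}(z')|$ is at least the distance from $z'$ to the hyperplane $h_{ij}=0$. The points of $B\Delta$ within distance $2\delta B$ of a complex hyperplane fill a fraction $O(\delta^2)$ of its volume, uniformly in the hyperplane. Hence, for a fixed small $\delta>0$ and large $n$, there is a closed polydisc $\Delta'\subset B\Delta$ of radius $\delta B$ on which $|h_{ij}|\ge1$ for all $i\ne j$. Let $a'$ be its centre.

If $s\ge2$, then $(1+\kappa)(s-5/4)<(1-\kappa^2)(s-1)$, so that $Y$ has fewer than $D^{s-1}$ points for large $n$. Therefore there is a polynomial $q_0(z')\not\equiv0$, of degree at most $D$ in each variable, with $q_0(\alpha')=0$ for all $\alpha\in Y$. If $s=1$ we take $q_0=1$. We normalize $q_0$ and choose $\lambda'\in\Delta'$ so that $\max_{\Delta'}|q_0|=q_0(\lambda')=1$. By Lemma \ref{branch} there is a zero $\lambda=(\lambda_1,\lambda')\in BL$ of $p$. We number the $h_i$ so that $|h_1(\lambda)|$ is minimal and put
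$$q(z)=q_0(z')\,h_2(z)\cdots h_r(z).$$
By (\ref{hij}) we have $|h_i(\lambda)|\ge(2C_0N^s)^{-1}$ for $i\ge2$, hence
\begin{equation}\label{qlow}|q(\lambda)|\ge B^{-C}.\end{equation}

\emph{Estimate of $q(\theta)$.} Let $X\subset\C^s$ be a fixed compact set, $\eta>0$, and $X_\eta$ the closed $\eta$-neighbourhood of $X$. We claim that
\begin{equation}\label{qup}\sup_X|q(\theta)f|\le e^{o(B)}\sup_{X_\eta}|f|,\end{equation}
uniformly in $f$. Indeed, $q_0(z')=\sum_\gamma q_\gamma(z'-a')^\gamma$ has at most $(D+1)^s$ terms, and $|q_\gamma|\le(\delta B)^{-g}$, where $g\le sD$ is the sum of the entries of $\gamma$. We estimate each of the $g$ factors of $(\theta'-a')^\gamma$ by Cauchy's inequality on discs of radius $\eta/(2sD)$. Since $|a'|=O(B)$ and $D=o(B)$, each factor costs at most $CB$. So $q_0(\theta')$ costs at most $(D+1)^s(1+C/\delta)^{sD}=e^{o(B)}$ and uses up half of $\eta$. The operators $h_i(\theta)$ cost a power of $B$. This proves (\ref{qup}).

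\emph{Definition of $T$.} We set $\sigma=((-1)^{b_{1,1}},\dots,(-1)^{b_{1,s}})$ and $\omega=(-1)^{c_1}$. Since $b_1$ has coprime entries, $\sigma\ne\one$. We define
$$T(f)=S_N\big(\tilde f-\omega\tilde f(\sigma\,\cdot)\big),\qquad\text{where }\tilde f=q(\theta)f.$$
Then
$$T(x^\alpha)=S_N(x^\alpha)\,q(\alpha)\,\big(1-(-1)^{h_1(\alpha)}\big).$$
Let $p(\alpha)=0$. If $|\alpha|>N$ the first factor vanishes. If $\alpha\in Y$ or $h_i(\alpha)=0$ for some $i\ge2$ the second one vanishes, and if $h_1(\alpha)=0$ the third. This is (a).

Lemma \ref{sum}, applied with $\eta/2$, and (\ref{qup}) give
\begin{equation}\label{Tapp}\big|T(f)-\tilde f(\one)+\omega\tilde f(\sigma)\big|\le e^{-N/\log N+o(B)}\|f\|_\eta.\end{equation}
Together with (\ref{qup}) this implies (b). Now let $f=v_n$ be as in (c). Since $N/(B\log N)\to\infty$, the right hand side of (\ref{Tapp}) is at most $e^{-B}$ for large $n$. We have $q(\theta)x^\lambda=q(\lambda)x^\lambda$ near $\one$. So (\ref{qup}), applied with $X=\{\one\}$ and $X=\{\sigma\}$, shows that $\tilde f(\one)-q(\lambda)$ and $\tilde f(\sigma)$ have modulus at most $e^{-B+o(B)}$. Now (c) follows from (\ref{qlow}). \qed

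\section{Euler differential operators on $\cA(\Rn)$}

We still need analytic approximations to the function of one variable which equals $y^\mu$ for $y>0$ and $0$ for $y<0$.

\begin{lemma}\label{quasi} For $\ve,A>0$ and $R\ge1$ there is $C_1\ge1$ such that for every $M\ge1$ there is $0<\rho<1/8$ with the following property. If $B$ is sufficiently large, $\re\mu\ge\ve B$ and $|\mu|\le AB$, then there is a holomorphic function $w_\mu$ on the strip $|\im y|<\rho$ which satisfies, for $|\re y|\le R+1$ and $|\im y|\le\rho/2$,
\begin{align*}
&|w_\mu(y)|\le e^{C_1B},&&|(\theta-\mu)w_\mu(y)|\le e^{-MB},\\
&|w_\mu(y)|\le e^{-MB}\text{ if }\re y\le0,&&|w_\mu(y)-y^\mu|\le e^{-MB}\text{ if }\re y\ge1/2.
\end{align*}
\end{lemma}

\Proof For $\re y>0$ we have $|y^\mu|\le|y|^{\re\mu}e^{2AB}$. We put $C_1=A\log(R+2)+2A+1$ and choose $\rho<1/8$ with $(5\rho)^\ve e^{2A}\le e^{-2M}$. Then $|y^\mu|\le e^{-2MB}$ for $0<\re y\le4\rho$, $|\im y|\le\rho$. Let $\chi$ be a smooth function of $\re y$ with $0\le\chi\le1$, $\chi=0$ for $\re y\le\rho$ and $\chi=1$ for $\re y\ge2\rho$. With $Q=[\rho,2\rho]+i[-\rho,\rho]$ and the area measure $dA$ we set
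$$w_\mu(y)=\chi(y)y^\mu-\frac1\pi\int_Q\frac{t^\mu\,\bar\partial\chi(t)}{y-t}\,dA(t).$$
Then $\bar\partial w_\mu=0$ in the strip, and the integral is $O(e^{-2MB})$ uniformly in $y$. So $w_\mu=O(e^{-2MB})$ for $\re y\le4\rho$ and $w_\mu-y^\mu=O(e^{-2MB})$ for $\re y\ge2\rho$. This gives all estimates except the one for $(\theta-\mu)w_\mu$. For that one note that the disc of radius $\rho/4$ about $y$ lies in one of these two regions. Since $(\theta-\mu)y^\mu=0$, Cauchy's inequality yields $(\theta-\mu)w_\mu(y)=O(Be^{-2MB})$. \qed

\medskip
We can now prove the main theorem.

\begin{theorem}\label{main} For a non-trivial Euler operator $P(\theta)$ on $\Rn$ the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $P$ has the lattice half-plane property {\rm(H)}.
\item[{\rm(2)}] For every solid $\Omega$, $P(\theta)$ is a topological automorphism of $\cA_{I(P)}(\Omega)$.
\item[{\rm(3)}] There is $E\in\cA(\Rn)'$ with $E(y^\alpha)=1/P(\alpha)$ for $\alpha\in I(P)$ and $E(y^\alpha)=0$ for $\alpha\in\N_0^d\setminus I(P)$.
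\item[{\rm(4)}] $P(\theta)\cA(\Rn)=\cA_{I(P)}(\Rn)$.
\item[{\rm(5)}] $P(\theta):\cA(\Omega)\to\cA(\Omega)$ has closed range for some open $\Omega\ni0$.
\end{enumerate}
In particular, $P(\theta)$ is surjective on $\cA(\Rn)$ if and only if $P$ has no zero in $\N_0^d$ and its zeros in each $\Gamma_J(\ve)$ form a bounded set.
\end{theorem}

\Proof By Theorem \ref{suff}, (1) implies (2) and (3). Each of these implies (4), in the case of (3) by Lemma \ref{had}, and (4) implies (5). We assume that (5) holds and (1) does not, and derive a contradiction. Since $P(\theta)$ commutes with dilations we may assume $[-1,1]^d\subset\Omega$. We use the notation of (\ref{bad}) and Proposition \ref{key} and write the points of $\Rn$ as $(x,t)\in\R^s\times\R^{d-s}$.

\emph{A family of right hand sides.} We fix an odd prime $\ell>m$. By Lemma \ref{arith}, after passing to a subsequence, there is $\beta\in\N_0^s$ such that no $p_n$ has a zero in $\beta+\ell\Z^s$. We may also assume that the $k_n$ are either all equal or pairwise distinct. In the first case, which includes $s=d$, we set $\phi(t)=t^{k_n}$ and $\phi_n=1$. In the second case we set
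$$\phi(t)=\sum_n\phi_nt^{k_n},\qquad\phi_n=\exp\big(-\sqrt{|k_n|B_n}\,\big).$$
Since $|k_n|=o(B_n)$, in both cases $\phi$ is entire and $1/\phi_n=e^{o(B_n)}$. For $g\in\cA(\R^s)$ let
$$\Phi g(x)=x^\beta g(x_1^\ell,\dots,x_s^\ell).$$
Each monomial $x^{\beta+\ell\gamma}t^{k_n}$ is an eigenvector of $P(\theta)$ with eigenvalue $p_n(\beta+\ell\gamma)\ne0$, so it belongs to the range. As the range is closed, it contains $\phi(t)\Phi g(x)$ for every polynomial $g$ and then, by density, for every $g\in\cA(\R^s)$.

\emph{The a priori estimate.} We define continuous linear forms on $\cA(\R^s)$ by the finite sums
$$\Lambda_n(g)=\sum_{\gamma\in\N_0^s}\frac{T_n(x^{\beta+\ell\gamma})}{p_n(\beta+\ell\gamma)}\,g_\gamma.$$
If $v$ is analytic near $0$ and $p_n(\theta)v=\Phi g$, then $v_\alpha=(\Phi g)_\alpha/p_n(\alpha)$ whenever $p_n(\alpha)\neq0$. By Proposition \ref{key}(a) the other coefficients do not contribute to $T_n(v)$. Hence
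\begin{equation}\label{LT}p_n(\theta)v=\Phi g\quad\text{implies}\quad\Lambda_n(g)=T_n(v).\end{equation}
Given $g$, choose $u\in\cA(\Omega)$ with $P(\theta)u=\phi(t)\Phi g(x)$. For some $\eta>0$ it is holomorphic near $K(1,\eta)\times\{|t|\le\eta\}$. Let $u_n(x)$ be the coefficient of $t^{k_n}$ in its expansion with respect to $t$. Then $p_n(\theta)u_n=\phi_n\Phi g$, and $\|u_n\|_\eta\le e^{o(B_n)}$ by Cauchy's inequalities. By (\ref{LT}) and Proposition \ref{key}(b),
$$|\Lambda_n(g)|=|T_n(u_n)|/\phi_n\le e^{2B_n}\quad\text{for large }n.$$
So the sequence $e^{-2B_n}\Lambda_n$ is pointwise bounded. By Lemma \ref{bs} there is $R\ge1$ such that for every $\delta>0$
\begin{equation}\label{apriori}|\Lambda_n(g)|\le C_\delta\,e^{2B_n}\|g\|_{R,\delta}.\end{equation}

\emph{The contradiction.} Put $\mu^n=(\lambda^n-\beta)/\ell$. Since $\lambda^n\in B_nL$ there are $\ve,A>0$ with $\re\mu_j^n\ge\ve B_n$ and $|\mu^n|\le AB_n$ for all $j$ and large $n$. We apply Lemma \ref{quasi} with these $\ve,A,R$ and with $M=sC_1+4$, and we set
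$$W_n(y)=\prod_{j=1}^sw_{\mu_j^n}(y_j),\qquad v_n=\Phi W_n,\qquad g_n=p_n(\beta+\ell\theta)W_n.$$
These functions belong to $\cA(\R^s)$, and $p_n(\theta)v_n=\Phi g_n$. The polynomial $p_n(\beta+\ell z)$ vanishes at $\mu^n$. So it equals $\sum_ja_{n,j}(z)(z_j-\mu_j^n)$, where the $a_{n,j}$ have degree less than $m$ and coefficients $O(B_n^m)$. By Lemma \ref{quasi},
$$\|(\theta_j-\mu_j^n)W_n\|_{R,\rho/2}\le e^{((s-1)C_1-M)B_n}\le e^{-5B_n},$$
and Cauchy's inequalities give $\|g_n\|_{R,\rho/4}\le e^{-4B_n}$ for large $n$.

We choose $\eta>0$ so small that, for $y_j=x_j^\ell$ and $x\in K(1,\eta)$, we have $|\re y_j|\le2$ and $|\im y_j|\le\rho/2$. We also require that $\re y_j\ge1/2$ and $\ell|\arg x_j|<\pi$ if $|x_j-1|\le\eta$, and that $\re y_j\le0$ if $|x_j+1|\le\eta$. The latter is possible because $\ell$ is odd. Then $\|v_n\|_\eta=O(e^{sC_1B_n})$. For $|x-\one|\le\eta$ we have $x^\beta y^{\mu^n}=x^{\lambda^n}$, hence $v_n(x)-x^{\lambda^n}=O(e^{-5B_n})$. For $|x-\sigma|\le\eta$, $\sigma\in\{-1,1\}^s\setminus\{\one\}$, one factor of $W_n$ is at most $e^{-MB_n}$, hence $v_n(x)=O(e^{-5B_n})$. So Proposition \ref{key}(c) applies. With (\ref{LT}) and (\ref{apriori}) we obtain for large $n$
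$$e^{-B_n}\le|T_n(v_n)|=|\Lambda_n(g_n)|\le C_{\rho/4}\,e^{-2B_n},$$
which is impossible. The last assertion follows from the equivalence of (1) and (4). \qed

\medskip
Surjectivity can now be decided on every domain which contains the origin. The argument on supports below is the one behind the representation theorem for Hadamard operators in \cite{DLV}.

\begin{corollary}\label{dom} Let $\Omega\ni0$ be open and connected. $P(\theta)$ is surjective on $\cA(\Omega)$ if and only if $I(P)=\N_0^d$, $P$ has {\rm(H)} and $\Omega\cdot\supp E_P\subset\Omega$.
\end{corollary}

\Proof The conditions are sufficient by Lemma \ref{had}. Let $P(\theta)$ be surjective. Then $I(P)=\N_0^d$, and (H) holds by Theorem \ref{main}. As $\Omega$ is connected, $P(\theta)$ is injective, and its inverse is continuous by de Wilde's open mapping theorem. So for a closed ball $K\subset\Omega$ there is a compact set $K'\subset\Omega$ which carries all functionals $f\mapsto(P(\theta)^{-1}f)(x)$, $x\in K$. On polynomials such a functional agrees with $f\mapsto(E_P)_y(f(xy))$. If no coordinate of $x$ vanishes, its support is therefore $x\cdot\supp E_P$. Thus $x\cdot\supp E_P\subset K'$ for a dense set of $x\in K$, and so for all $x\in K$. \qed

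\medskip
For $P(z)=\prod_j(z_j+1)$ the functional $E_P$ is Lebesgue measure on $[0,1]^d$. So among the domains containing $0$ only the solid ones are admissible in Theorem \ref{main}(2).

We say that a polynomial has the \emph{half-plane property} if it has no zero in $\HH^d$. Criteria of the following type go back to \cite{DL2}, and the next corollary overlaps with the results there.

\begin{corollary}\label{hpp} Let $e_1,\dots,e_d$ be the unit vectors.
\begin{enumerate}
\item[{\rm(1)}] If $P(\theta)$ has closed range in $\cA(\Rn)$, then $P_m$ has the half-plane property.
\item[{\rm(2)}] $P(\theta)$ has closed range if $P$ has the half-plane property, or if $P_m$ has it and $P_m(e_j)\ne0$ for all $j$.
\end{enumerate}
For homogeneous $P$, closed range is therefore equivalent to the half-plane property.
\end{corollary}

\Proof (1) By (H) with $J=\{1,\dots,d\}$, the polynomials $t^{-m}P(t\,\cdot)$ have no zero in a given compact subset of $\HH^d$ for large $t>0$. They converge to $P_m$, and Hurwitz's theorem applies.

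(2) If $P$ has the half-plane property and $k\in[0,\infty)^{d-s}$, then by Hurwitz's theorem $P(\cdot,k)$ either vanishes identically or has no zero in $\HH^s$. This excludes (\ref{bad}). Under the second assumption the same argument shows that $P_m(\cdot,0)\not\equiv0$ has no zero in $\HH^s$, and we use the last assertion of Lemma \ref{seq}. \qed

\medskip
In two variables the criterion can be read off from the Newton polygon. As $k\to+\infty$, the non-zero roots $z$ of $P(z,k)=0$ and of $P(k,z)=0$ have Puiseux expansions $z=ck^\mu(1+o(1))$ with $c\ne0$, $\mu\in\Q$.

\begin{corollary}\label{two} Let $d=2$. $P(\theta)$ has closed range in $\cA(\R^2)$ if and only if $P_m$ is a constant times a product of linear forms with non-negative coefficients, and $\re c\le0$ for each of these expansions with $\mu>1$.
\end{corollary}

\Proof The quotients of two numbers in $\HH$ fill $\C\setminus(-\infty,0]$. So the first condition is the half-plane property of $P_m$. It is necessary by Corollary \ref{hpp}, and it excludes (\ref{bad}) with $s=2$. In (\ref{bad}) with $s=1$ we must have $k_n\to\infty$, since a non-zero polynomial in one variable has only finitely many zeros. So (\ref{bad}) occurs with $s=1$ exactly if there is an expansion with $\mu>1$ and $\re c>0$. \qed

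\medskip
For instance, $\theta_1^2+b\theta_2$ has closed range exactly if $\re b\ge0$, although its principal part does not depend on $b$.

Finally we show that in higher dimensions the integers in Definition \ref{def} are indispensable. Let $Q\in\Z[z_1,\dots,z_n]$ have degree $e\ge1$, let $d=n+2$ and
$$P(z)=\big(4Q(z_1,\dots,z_n)^2-2\big)z_{n+2}+\big(2z_1+\dots+2z_{n+1}+1\big)^{2e+2}.$$
$P$ is odd at all integer points, so $P(\theta)$ is injective on $\cA(\Rn)$ and has dense range. Since $P_m$ is a multiple of $(z_1+\dots+z_{n+1})^{2e+2}$, in (\ref{bad}) the only unfrozen variable can be $z_{n+2}$. If the other variables lie in $\N_0$, the root $z_{n+2}$ is real, and it is positive exactly if $Q$ vanishes. In that case, letting $z_{n+1}\to\infty$ gives an unbounded subset of $N_{\{n+2\}}(1)$. Hence \emph{$P(\theta)$ is surjective on $\cA(\Rn)$ if and only if $Q$ has no zero in $\N_0^n$.} For $Q=z_1^2-a$ with $a\in\N$ this means that $a$ is not a square. So already for $d=3$ no semialgebraic condition on the coefficients can replace (H). By Matiyasevich's theorem \cite{Ma} there is no algorithm which decides surjectivity in all dimensions, even among the injective Euler operators with dense range.

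Our method is confined to a single equation. We do not know which overdetermined systems $P_1(\theta)u=f_1,\dots,P_r(\theta)u=f_r$ are solvable in $\cA(\Rn)$ under their natural compatibility conditions.

\end{document}
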